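\documentclass[aps,pre,reprint,10pt]{revtex4-1}

\usepackage{amsmath,amssymb,bbm,mathtools}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nn}{\nonumber}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Scalar Comparison Principles\\ and Sharp Tail Bounds for Sums of Independent Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how large the eigenvalues of a sum of independent Hermitian random matrices can be when only the variance and a bound on the summands are prescribed. The matrix versions of the inequalities of Hoeffding and Bennett answer this question up to an unbounded factor, known in the scalar theory as the missing factor. We show how to restore it. For convex test functions with a convex second derivative, the mean spectral distribution of the sum is dominated by a scalar Gaussian law in Hoeffding's setting. If the second derivative is also increasing, it is dominated by a scalar Poisson law in Bennett's setting. The matrix size enters only through the effective rank of the variance, with constant one, and diagonal matrices are extremal. This determines the worst possible tail of the largest eigenvalue up to a factor $7.1$ for Gaussian and Rademacher series and for identically distributed summands. For arbitrary independent summands the Poisson bound holds with the exact variance and an explicitly enlarged jump size. Furthermore, we obtain the second order term of the expected largest eigenvalue and sharp moment inequalities of Khintchine and Rosenthal type for every exponent $p\geq3$.
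\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Concentration inequalities for sums of independent random matrices have become a standard tool since the work of Ahlswede and Winter~\cite{AW}, Oliveira~\cite{Oliveira} and Tropp~\cite{Tropp12}. They hold at finite matrix size, they need no symmetry of the distribution, and their input consists of two numbers, the norm of the variance and a bound on the summands. They are used in quantum information~\cite{AW}, in covariance estimation~\cite{Rudelson}, in the sparsification of graphs~\cite{SS} and in matrix recovery~\cite{Gross}, see Ref.~\cite{Tropp15} for a review.

These inequalities are derived from the Laplace transform, and they inherit a defect of that method. Already for scalar sums Hoeffding's bound~\cite{Hoeffding} gives $e^{-t^2/2}$ where the Gaussian tail is of order $t^{-1}e^{-t^2/2}$. Talagrand~\cite{Talagrand} called the ratio the missing factor. For scalars it has been restored by Eaton~\cite{Eaton}, Pinelis~\cite{Pinelis94,Pinelis98} and Bentkus~\cite{Bentkus}, who replace exponentials by truncated powers and compare the sum with an extremal Gaussian, binomial or Poisson variable. The same circle of ideas gives the best constants in Rosenthal's inequality~\cite{Utev,FHJSZ,IS}.

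For matrices this route has been blocked, because the inequalities of Golden and Thompson~\cite{Golden,Thompson} and of Lieb~\cite{Lieb} which drive the theory are statements about the exponential function. Later work has improved the bounds in other directions. The dimension can be replaced by a constant times the effective rank~\cite{HKZ,Minsker,Tropp15}. Exchangeable pairs give the best known form of the matrix Hoeffding inequality~\cite{MJCFT}. The even moments of Gaussian and Rademacher series are bounded with the optimal constant~\cite{Buchholz}, and matrix Rosenthal inequalities are known up to numerical constants~\cite{JungeZeng,MJCFT}. Much stronger bounds hold for highly noncommutative sums, at the price of additional parameters~\cite{BBvH,BvH,Tropp25}. To our knowledge none of these results restores the missing factor. It has thus remained open whether noncommuting summands can produce a tail which is larger, by an unbounded factor, than the tail of commuting summands with the same parameters. We show that they cannot, in Hoeffding's setting and for two basic classes of sums in Bennett's setting. For the remaining sums in Bennett's setting we prove the same bound with a larger jump size.

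In Sec.~\ref{sec1} we describe the diagonal examples and state the comparison principles. In Sec.~\ref{sec2} we prove three trace inequalities for a pair of matrices, and in Sec.~\ref{sec3} we use them to establish the comparison. Tails and moments are treated in Sec.~\ref{sec4}. We conclude in Sec.~\ref{sec5}, and two auxiliary calculations are left to the appendices.

\section[Motivation]{Motivation:\\ Diagonal matrices as a benchmark}\label{sec1}

Let $X_1,\ldots,X_n$ be independent Hermitian $d\times d$ random matrices with mean zero and finite second moments. We write
\begin{equation}
 X=\sum_{k=1}^nX_k,\qquad S_k=\E X_k^2,\qquad S=\sum_{k=1}^nS_k .
\end{equation}
Inequalities between matrices refer to the semidefinite order, and a number stands for that multiple of the identity. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. We put $x_\pm=\max(\pm x,0)$. Throughout, $g$ is a standard Gaussian variable and $\Pi_\theta$ is a Poisson variable with mean $\theta$.

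We consider two settings. In \emph{Hoeffding's setting} there are fixed Hermitian matrices $A_k$ such that $X_k^2\leq A_k^2$ almost surely, and we put
\begin{equation}\label{VH}
 V=\frac12\sum_{k=1}^n(A_k^2+S_k).
\end{equation}
The main example is a Rademacher series, $X_k=\pm A_k$, for which $V=S=\sum_kA_k^2$. We also count Gaussian series, $X_k=g_kA_k$ with $V=\sum_kA_k^2$, as part of this setting. In \emph{Bennett's setting} we have $X_k\leq b$ almost surely for a number $b>0$, and we put $V=S$. In both cases we fix $\sigma>0$ and define the effective rank $r$ by
\begin{equation}\label{param}
 \sigma^2\geq\|V\|,\qquad r=\frac{\tr V}{\sigma^2}\leq d .
\end{equation}
The known bounds for $\Prob(\lambda_{\max}(X)\geq t)$ in the two settings are~\cite{MJCFT,Tropp12}
\begin{equation}\label{old}
 d\,e^{-t^2/2\sigma^2}\qquad\text{and}\qquad d\,e^{-(\sigma/b)^2h(bt/\sigma^2)},
\end{equation}
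respectively, where $h(u)=(1+u)\ln(1+u)-u$.

Let us test them on diagonal matrices. For an integer $r$, take $X$ diagonal with $r$ independent copies of a scalar variable $Y$ and zeros elsewhere. The choice $Y=\sigma g$ is a Gaussian series, and a limit of Rademacher series. The choice
\begin{equation}\label{Yb}
 Y=Y_b\equiv b\,(\Pi_\theta-\theta),\qquad\theta=\sigma^2/b^2,
\end{equation}
is the limit $n\to\infty$ of identically distributed summands in Bennett's setting, whose $r$ entries are independent centred Bernoulli variables of parameter $\theta/n$, multiplied by $b$. In both examples
\begin{align}
 \Prob(\lambda_{\max}(X)\geq t)&=1-(1-\Prob(Y\geq t))^r\nn\\
 &\geq(1-e^{-1})\min\{1,r\,\Prob(Y\geq t)\}\label{lower}
\end{align}
for $t>0$. Even for $r=d$ the bounds~\eqref{old} exceed this by a factor which is unbounded in $t$.

We will show that these examples are the worst ones. Let $\cF$ be the set of twice continuously differentiable functions on $\R$ whose second derivative is nonnegative and convex. Let $\cF_+$ be the subset where the second derivative is also nondecreasing. Our goal is the inequality
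\begin{equation}\label{comp}
 \E\tr f(X)-d\,f(0)\leq r\,\bigl[\E f(Y)-f(0)\bigr]
\end{equation}
in the following three situations.
\begin{enumerate}
 \item[(G)] In Hoeffding's setting, for all $f\in\cF$, with $Y=\sigma g$.
 \item[(P1)] In Bennett's setting, for all $f\in\cF_+$, with $Y=Y_b$, provided that either $S_1=\cdots=S_n$, or $X_k=\xi_kA_k$ with real random variables $\xi_k$ and fixed Hermitian matrices $A_k$.
 \item[(P2)] In Bennett's setting without any further assumption, for all $f\in\cF_+$, with $Y=Y_\beta$, where
 \begin{equation}\label{beta}
  \beta=b+6s,\qquad s=\max_k\|S_k\|^{1/2}.
 \end{equation}
\end{enumerate}
The diagonal examples turn Eq.~\eqref{comp} into an equality. This includes (P2), since $s\to0$ in the Poisson example. Note also that $\beta\leq7b$ whenever $\|X_k\|\leq b$. Rectangular matrices are covered as usual by passing to their Hermitian dilations.

It is enough to prove Eq.~\eqref{comp} for the functions
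\begin{equation}
 f_c(x)=(x-c)_+^3,\qquad c\in\R .
\end{equation}
Indeed, both sides are unchanged if we add an affine function to $f$, so we may assume $f(0)=f'(0)=0$. The function $f''$ is a nonnegative constant plus a positive mixture of the functions $(x-c)_+$ and $(c-x)_+$, and the latter are absent if $f\in\cF_+$. Hence $f$ is a positive mixture of $x^2$ and of the nonnegative functions obtained from $f_c(\pm x)$ by subtracting the tangent at the origin, and Tonelli's theorem applies. For $x^2$ the claim reads $\tr S\leq\tr V$, which is true. Finally, Hoeffding's setting is invariant under $X\to-X$.

\section{Trace inequalities for a pair of matrices}\label{sec2}

In this section we collect the properties of matrices which replace the Golden--Thompson inequality. Two elementary facts, both known, are recalled in subsection~\ref{sec2.1}. In subsection~\ref{sec2.2} we bound the trace of a truncated cube by a commutative expression. In subsection~\ref{sec2.3} we show that Jensen's inequality for weighted traces, which requires operator convexity in general, holds for increasing convex functions after a shift.

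\subsection{Two simple cases}\label{sec2.1}

Let $H$ be a centred Hermitian random matrix and let $w$ be convex. For a unit vector $v$, two applications of Jensen's inequality give $\E\langle v,w(H)v\rangle\geq w(\E\langle v,Hv\rangle)=w(0)$. Thus
\begin{equation}\label{jensen0}
 \E\tr\Gamma w(H)\geq w(0)\tr\Gamma
\end{equation}
for every fixed matrix $\Gamma\geq0$. This inequality will convert the dimension into the effective rank.

Next let $A$ and $B$ be Hermitian with eigenvalues $a_i,b_j$ and orthonormal eigenvectors $u_i,v_j$. Since $\langle u_i,(A-B)v_j\rangle=(a_i-b_j)\langle u_i,v_j\rangle$, both sides of
\begin{multline}\label{meanvalue}
 \tr(A-B)(\psi(A)-\psi(B))\\
 \leq\tfrac12\tr(A-B)^2(\psi'(A)+\psi'(B))
\end{multline}
are sums of their scalar versions at $(a_i,b_j)$ with weights $|\langle u_i,v_j\rangle|^2$. If $\psi'$ is convex, the scalar version is the Hermite--Hadamard inequality. Hence Eq.~\eqref{meanvalue} holds for such $\psi$. This is the mean value trace inequality of Ref.~\cite{MJCFT}.

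\subsection{An inequality for truncated cubes}\label{sec2.2}

Let $A=\sum_ia_iQ_i$ be the spectral decomposition of $A$. We will prove that
\begin{equation}\label{cubic}
 \tr(A+B)_+^3\leq\sum_i\tr Q_i\,(B+a_i)_+^3
\end{equation}
for all Hermitian $A$ and $B$. With the exponential in place of the truncated cube this would be the Golden--Thompson inequality. For freely independent operators the corresponding statement compares free and classical convolution, and it is due to Hein\"avaara~\cite{Heinavaara26}.

For $y\in\R$ let $P_y$ be the spectral projection of $A$ on $(y,\infty)$, and put $U_y=(A-y)_+$. A prime denotes the derivative in $y$, and all integrals run over $\R$. We have
\begin{equation}
 U_y'=-P_y,\qquad U_yP_y=U_y,\qquad AP_y=U_y+yP_y,
\end{equation}
and the right hand side of Eq.~\eqref{cubic} equals $3\int\tr P_y(B+y)_+^2\,dy$.

Let $Z=(A+B)_+$. We show in appendix~\ref{app1} that there is a Lipschitz path of matrices $W_y\geq0$ which vanishes for large negative $y$, equals $Z^2$ for large positive $y$, and satisfies
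\begin{equation}\label{ode}
 W_y'=P_yZ_y+Z_yP_y,\qquad Z_y\equiv W_y^{1/2},
\end{equation}
except at the eigenvalues of $A$. We now integrate four derivatives along this path.

First, $(\tr W_y^{3/2})'=\frac32\tr Z_yW_y'=3\tr P_yZ_y^2$, so that
\begin{equation}\label{id1}
 \int\tr P_yZ_y^2\,dy=\tfrac13\tr Z^3 .
\end{equation}
Second, $(\tr U_yW_y)'=-\tr P_yZ_y^2+2\tr U_yZ_y$. The function $\tr U_yW_y$ has compact support, hence
\begin{equation}\label{id2}
 2\int\tr U_yZ_y\,dy=\tfrac13\tr Z^3 .
\end{equation}
Third, $(\tr AW_y)'=2\tr U_yZ_y+y\tr W_y'$. Together with Eq.~\eqref{id2} this gives $\int y\tr W_y'\,dy=\tr AZ^2-\frac13\tr Z^3$. Since $\tr(A+B)Z^2=\tr Z^3$, we find
\begin{equation}\label{id3}
 \int\tr(B+y)W_y'\,dy=\tfrac23\tr Z^3 .
\end{equation}
Fourth, $\tr(B+y)_-W_y$ has compact support, and the derivative of $(B+y)_-$ is minus the spectral projection $\one_{B+y<0}$. Therefore
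\begin{equation}\label{id4}
 \int\tr(B+y)_-W_y'\,dy=\int\tr\one_{B+y<0}\,W_y\,dy\geq0 .
\end{equation}
Adding Eqs.~\eqref{id3} and~\eqref{id4} yields $\int\tr(B+y)_+W_y'\,dy\geq\frac23\tr Z^3$. It remains to expand a square,
\begin{align}
 0&\leq\int\bigl\|\bigl((B+y)_+-Z_y\bigr)P_y\bigr\|_2^2\,dy\nn\\
 &=\int\tr\bigl[P_y(B+y)_+^2-(B+y)_+W_y'+P_yZ_y^2\bigr]dy\nn\\
 &\leq\int\tr P_y(B+y)_+^2\,dy-\tfrac13\tr Z^3 .
\end{align}
This proves Eq.~\eqref{cubic}. Shifting $B$, changing the sign of both matrices and averaging, we arrive at
\begin{equation}\label{mixture}
 \tr u(A+B)\leq\sum_i\tr Q_i\,u(B+a_i)
\end{equation}
for every positive mixture $u$ of the functions $f_c(\pm x)$.

Let us apply this to one summand in Bennett's setting. Define
\begin{align}
 D_bu(x)&=\frac{u(x+b)-u(x)-bu'(x)}{b^2}\nn\\
 &=\int_0^1(1-\tau)\,u''(x+\tau b)\,d\tau .\label{Db}
\end{align}
If $u$ is a positive mixture of the functions $f_c(x)$, then $u''$ is nondecreasing. Hence $u(x+a)\leq u(x)+au'(x)+a^2D_bu(x)$ for all $a\leq b$. We insert this in Eq.~\eqref{mixture} with $A=X_k$ and $B=H$ and take the expectation. The linear term drops out, and we obtain
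\begin{equation}\label{onestep}
 \E\tr u(H+X_k)\leq\tr u(H)+\tr S_k\,D_bu(H)
\end{equation}
for every fixed Hermitian matrix $H$.

\subsection{A weak Jensen inequality for weighted traces}\label{sec2.3}

The unweighted trace of a convex function increases on average when a centred matrix is added to $H$. With the weight $S_k$ we can prove a weaker statement. Let $s\geq\|S_k\|^{1/2}$, put $K=H+X_k$, and let $P$ be the spectral projection of $H$ on $(2s,\infty)$, with complement $P^\perp$. We split the weight into blocks,
\begin{multline}\label{blocks}
 \tr S_kK_+=\tr(PS_kP)K_++\tr(P^\perp S_kP^\perp)K_+\\
 +2\Re\tr(P^\perp S_kP)(PK_+P^\perp).
\end{multline}
Since $K_+\geq K$, the mean of the first term is at least $\tr S_kHP$. The second term is nonnegative.

For the third term we use that $x\mapsto x_+$ has Lipschitz constant one. Comparing entries in the eigenbasis of $K$ gives $\|[K_+,P]\|_2\leq\|[K,P]\|_2$, and $[K,P]=[X_k,P]$. Thus
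\begin{equation}
 \E\|PK_+P^\perp\|_2^2\leq\E\|PX_kP^\perp\|_2^2\leq\tr S_kP .
\end{equation}
Moreover $\|P^\perp S_kP\|_2^2\leq\tr S_k^2P\leq s^2\tr S_kP$. By the Cauchy--Schwarz inequality the mean of the third term is at least $-2s\tr S_kP$. Altogether,
\begin{equation}
 \E\tr S_kK_+\geq\tr S_k(H-2s)P=\tr S_k(H-2s)_+ .
\end{equation}
We may shift $H$ and average over the shift. Hence
\begin{equation}\label{weakjensen}
 \E\tr S_k\,w(H+X_k)\geq\tr S_k\,w(H-2s)
\end{equation}
for every positive mixture $w$ of the functions $(x-c)_+$. Equations~\eqref{onestep} and~\eqref{weakjensen} are what we need from this section in Bennett's setting.

\section{Comparison with scalar sums}\label{sec3}

We now prove Eq.~\eqref{comp} for $f=f_c$. Statement (G) is the subject of subsection~\ref{sec3.1}, the two parts of (P1) are treated in subsections~\ref{sec3.2} and~\ref{sec3.3}, and (P2) follows in subsection~\ref{sec3.4}.

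\subsection{Hoeffding's setting}\label{sec3.1}

We combine the exchangeable pair of Ref.~\cite{MJCFT} with the solution of Stein's equation. Put
\begin{equation}
 \psi(x)=\int_0^1\E f'\bigl(\tau x+\sqrt{1-\tau^2}\,\sigma g\bigr)\,d\tau .
\end{equation}
The derivative $\psi'$ is nonnegative and convex, because $f''$ is. Differentiating $\E f(\tau x+\sqrt{1-\tau^2}\sigma g)$ in $\tau$ and integrating by parts in $g$, we get
\begin{equation}\label{stein}
 x\psi(x)-\sigma^2\psi'(x)=f(x)-\E f(\sigma g).
\end{equation}
In particular $\sigma^2\psi'(0)=\E f(\sigma g)-f(0)$.

Let $\widehat X_k$ be an independent copy of $X_k$ and let $X^{[k]}=X-X_k+\widehat X_k$. We use the symmetry $X_k\leftrightarrow\widehat X_k$ before and after applying Eq.~\eqref{meanvalue},
\begin{align}
 \E\tr X_k\psi(X)&=\tfrac12\E\tr(X_k-\widehat X_k)\bigl(\psi(X)-\psi(X^{[k]})\bigr)\nn\\
 &\leq\tfrac12\E\tr(X_k-\widehat X_k)^2\psi'(X)\nn\\
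 &=\tfrac12\E\tr(X_k^2+S_k)\psi'(X).
\end{align}
Since $\psi'\geq0$, summation over $k$ gives $\E\tr X\psi(X)\leq\E\tr V\psi'(X)$. Now Eq.~\eqref{stein}, followed by Eq.~\eqref{jensen0} with $\Gamma=\sigma^2-V$, shows that
\begin{align}
 \E\tr f(X)-d\,\E f(\sigma g)&\leq-\E\tr(\sigma^2-V)\psi'(X)\nn\\
 &\leq-(d-r)\bigl[\E f(\sigma g)-f(0)\bigr].
\end{align}
This is Eq.~\eqref{comp}. A Gaussian series is a limit in law of Rademacher series with the same $V$. After subtracting from $f$ its tangent at the origin we have $f\geq0$, and Fatou's lemma carries the inequality to the limit. This completes the proof of (G).

\subsection{Summands with equal variances}\label{sec3.2}

In Bennett's setting we use the Poisson semigroup
\begin{equation}\label{semigroup}
 T_vu(x)=\E\,u\bigl(x+\beta\,\Pi_{v/\beta^2}-v/\beta\bigr),
\end{equation}
whose generator is $D_\beta$. In this subsection and the next one we take $\beta=b$. Each function $u=T_vf$ is a positive mixture of the functions $f_c$, and $D_\beta u$ is a positive mixture of the functions $(x-c)_+$. These functions and the derivative $u'$ are bounded on every half line $(-\infty,L]$, uniformly for $v\leq\sigma^2$. Since all partial sums are at most $nb$, every expectation below is finite.

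Assume that $S_k=S/n$ for all $k$. We replace the summands one at a time, as in the scalar argument~\cite{Bentkus}. Put $v=\sigma^2/n$ and $u_k=T_{(n-k)v}f$. The function
\begin{equation}\label{wk}
 w_k=\frac{u_{k-1}-u_k}{v}=\frac1v\int_0^vT_zD_bu_k\,dz
\end{equation}
is convex, and $w_k\geq D_bu_k$ by Jensen's inequality. Let $H_k=X_1+\cdots+X_k$. Equation~\eqref{onestep}, applied conditionally on $H_{k-1}$, gives
\begin{multline}\label{telescope}
 \E\tr u_k(H_k)-\E\tr u_{k-1}(H_{k-1})\\
 \leq-\E\tr(v-S_k)w_k(H_{k-1})\\
 \leq-(d-r)\bigl[u_{k-1}(0)-u_k(0)\bigr],
\end{multline}
where the last step is Eq.~\eqref{jensen0}. We sum over $k$ and use $u_n=f$ and $u_0(0)=\E f(Y_b)$. The result is Eq.~\eqref{comp}.

\subsection{Series with scalar coefficients}\label{sec3.3}

Let $X_k=\xi_kA_k$. We reduce this case to the previous one by passing to the accompanying compound Poisson law, as in the scalar theory~\cite{Utev}. For a related use of Poissonization and of positivity properties of trace functions see Ref.~\cite{Tropp25}. We need one special case of Hein\"avaara's theorem on tracial joint spectral measures~\cite{Heinavaara25}: for Hermitian $H$ and $A$ there is a positive measure $\mu$ on $\R^2$ such that
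\begin{equation}\label{tjsm}
 \tr(H+tA)_+^3=\int(y+tz)_+^3\,\mu(dy,dz)
\end{equation}
for all real $t$.

Let $\zeta,\zeta_1,\zeta_2,\ldots$ be independent copies of a centred real variable, and put
\begin{equation}
 G(m)=\E(y+\zeta_1+\cdots+\zeta_m)_+^3 .
\end{equation}
Suppose that $G(1)$ is finite. The function $\rho(x)=\E(x+\zeta)_+^3-x_+^3$ is convex, since $\rho''(x)=6[\E(x+\zeta)_+-x_+]\geq0$. Hence the increments $G(m+1)-G(m)=\E\rho(y+\zeta_1+\cdots+\zeta_m)$ are nondecreasing. So $G$ is convex and $G(1)\leq\E G(\Pi_1)$. If $G(1)$ is infinite, this inequality is trivial.

We apply it with $\zeta=z\xi_k$ and integrate over $\mu$. It follows that $\E\tr f_c(H+X_k)$ does not decrease when $X_k$ is replaced by a sum of $\Pi_1$ independent copies of itself. Doing so for each $k$ in turn, we obtain a centred compound Poisson matrix $X^{\rm P}$ with
\begin{equation}\label{poissonize}
 \E\tr f_c(X)\leq\E\tr f_c(X^{\rm P}).
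\end{equation}
For $m\geq n$ consider the random matrix which is a copy of $X_k$ with probability $1/m$ for each $k$, and zero otherwise. It is centred, it is at most $b$, and its variance is $S/m$. The sum of $m$ independent copies satisfies Eq.~\eqref{comp} by subsection~\ref{sec3.2}, and it converges in law to $X^{\rm P}$. Fatou's lemma, used as before, completes the proof of (P1).

\subsection{The general case}\label{sec3.4}

If the variances $S_k$ differ, replacing the summands one at a time produces $\sum_k\|S_k\|$ in place of $\|S\|$. We therefore switch on all summands simultaneously. Let $\delta_k$ be independent Bernoulli variables of parameter $\tau\in[0,1]$, independent of the matrices, and put
\begin{equation}
 X(\tau)=\sum_k\delta_kX_k,\qquad X^{(k)}(\tau)=X(\tau)-\delta_kX_k .
\end{equation}
We take $\beta$ and $s$ from Eq.~\eqref{beta} and define
\begin{equation}
 u_\tau=T_{(1-\tau)\sigma^2}f,\quad w_\tau=D_\beta u_\tau,\quad\Phi(\tau)=\E\tr u_\tau(X(\tau)).
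\end{equation}
The function $\Phi$ is a finite sum over the values of the $\delta_k$, so it can be differentiated term by term. The derivative of the Bernoulli weights gives the terms $\E\tr[u_\tau(X^{(k)}+X_k)-u_\tau(X^{(k)})]$, and $\partial_\tau u_\tau=-\sigma^2w_\tau$. By Eq.~\eqref{onestep},
\begin{multline}\label{Phiprime}
 \Phi'(\tau)\leq\sum_k\E\tr S_k\,D_bu_\tau(X^{(k)}(\tau))\\
 -\sigma^2\,\E\tr w_\tau(X(\tau)).
\end{multline}

We claim that
\begin{equation}\label{shift}
 D_bu_\tau(x)\leq w_\tau(x-2s).
\end{equation}
Let $\eta$ have the density $2(1-\eta)$ on $[0,1]$, so that its mean is $1/3$. By Eq.~\eqref{Db} and the choice of $\beta$, the two sides of Eq.~\eqref{shift} are the values of
\begin{equation}
 \tfrac12\,\E\,u_\tau''\bigl(x+b/3+\lambda(\eta-1/3)\bigr)
\end{equation}
at $\lambda=b$ and at $\lambda=\beta$. This expression is convex in $\lambda$ and, by Jensen's inequality, minimal at $\lambda=0$. Hence it is nondecreasing for $\lambda\geq0$, which proves the claim.

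Next we condition on $X^{(k)}(\tau)$ and $\delta_k$. We have
\begin{equation}\label{restore}
 \E\tr S_k\,w_\tau(X^{(k)}(\tau)-2s)\leq\E\tr S_k\,w_\tau(X(\tau)).
\end{equation}
For $\delta_k=0$ this holds because $w_\tau$ is nondecreasing, and for $\delta_k=1$ it is the weak Jensen inequality~\eqref{weakjensen}. We combine Eqs.~\eqref{Phiprime}, \eqref{shift} and~\eqref{restore}, and apply Eq.~\eqref{jensen0} once more,
\begin{align}
 \Phi'(\tau)&\leq-\E\tr(\sigma^2-S)\,w_\tau(X(\tau))\nn\\
 &\leq-(d-r)\sigma^2w_\tau(0)=(d-r)\,\partial_\tau u_\tau(0).
\end{align}
Finally $\Phi(0)=d\,\E f(Y_\beta)$ and $\Phi(1)=\E\tr f(X)$. Integration over $\tau$ gives Eq.~\eqref{comp} with $Y=Y_\beta$. This proves (P2) and completes the main result of the paper.

\section{Tails and moments}\label{sec4}

We now draw the consequences of the comparison, first for the largest eigenvalue and then for the moments of order $p\geq3$.

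\subsection{The largest eigenvalue}\label{sec4.1}

Equation~\eqref{comp} gives $\E\tr f_c(X)\leq r\,\E f_c(Y)$ for $c\geq0$. Since $r\leq d$ and $\E f_c(Y)\geq f_c(0)$, it also gives $\E\tr f_c(X)\leq d\,\E f_c(Y)$ for every $c$. By Markov's inequality,
\begin{equation}\label{markov}
 \Prob(\lambda_{\max}(X)\geq t)\leq r\,\frac{\E(Y-c)_+^3}{(t-c)^3},\qquad0\leq c<t .
\end{equation}
From here on the argument is that of Pinelis~\cite{Pinelis98}. Let $q(y)\geq\Prob(Y\geq y)$ be log-concave, and let $-\kappa<0$ be the right derivative of $\ln q$ at $t$. Then $q(y)\leq q(t)e^{-\kappa(y-t)}$ for all $y$, and
\begin{equation}\label{tailint}
 \E(Y-c)_+^3\leq3\int_c^\infty(y-c)^2q(y)\,dy\leq\frac{6q(t)e^{\kappa(t-c)}}{\kappa^3}.
\end{equation}
We choose $c=t-3/\kappa$, which is nonnegative if $\kappa t\geq3$. The right hand side of Eq.~\eqref{markov} is then at most $(2e^3/9)\,r\,q(t)$, where $2e^3/9<4.47$.

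For $Y=\sigma g$ the tail itself is log-concave and $\kappa\geq t/\sigma^2$. Thus in Hoeffding's setting
\begin{equation}\label{tailG}
 \Prob(\lambda_{\max}(X)\geq t)\leq\frac{2e^3}{9}\,r\,\Prob(\sigma g\geq t),\qquad t\geq\sqrt3\,\sigma .
\end{equation}

For $Y=Y_\beta$ put $\theta=\sigma^2/\beta^2$. The sequence $\Prob(\Pi_\theta\geq m)$ is log-concave, and we denote its log-linear interpolation by $p_\theta$. We take $q(y)=p_\theta(\theta+y/\beta)$. The estimate $p_\theta(m+1)\leq\theta p_\theta(m)/(m+1)$ shows that $\beta\kappa\geq\ln(1+\beta t/\sigma^2)$. Thus in Bennett's setting
\begin{equation}\label{tailP}
 \Prob(\lambda_{\max}(X)\geq t)\leq\frac{2e^3}{9}\,r\,p_\theta\Bigl(\theta+\frac t\beta\Bigr)
\end{equation}
whenever $(t/\beta)\ln(1+\beta t/\sigma^2)\geq3$. Here $\beta=b$ in the cases (P1), and $\beta=b+6s$ in general. With $d$ in place of $r$, both tail bounds hold for all $t>0$.

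Let us compare with the benchmark~\eqref{lower}, for integer $r$. The bound~\eqref{tailG}, and the bound~\eqref{tailP} with $\beta=b$ at the atoms $t=b(m-\theta)$, are optimal up to the factor
\begin{equation}
 \frac{2e^3}{9(1-e^{-1})}<7.1,
\end{equation}
uniformly in all parameters. Compared with Eq.~\eqref{old}, the Gaussian bound gains a factor of order $\sigma/t$. For the Poisson bound the gain can be read off from
\begin{equation}
 p_\theta(m)\leq\frac{m+1}{(m+1-\theta)\sqrt{2\pi m}}\,e^{-\theta h(m/\theta-1)},
\end{equation}
which holds for integers $m>\theta$ by Stirling's formula. The prefactor is of order $\sigma/t$ in the Gaussian regime and of order $m^{-1/2}$ in the Poisson regime. In particular, for arbitrary independent summands and $\sigma\lesssim t\lesssim(\sigma^4/\beta)^{1/3}$, the right hand side of Eq.~\eqref{tailP} is of order $r\,(\sigma/t)\,e^{-t^2/2\sigma^2}$.

The missing factor is also visible in the mean. In Hoeffding's setting let $r>2$ and define $a>0$ by $r\,\Prob(g\geq a)=1$. We have $\lambda_{\max}(X)\leq c+(\tr f_c(X))^{1/3}$. With $t=c=\sigma a$ in Eq.~\eqref{tailint} this yields
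\begin{equation}\label{mean}
 \E\lambda_{\max}(X)\leq\sigma\Bigl(a+\frac{6^{1/3}}{a}\Bigr).
\end{equation}
For large $r$ the right hand side equals
\begin{equation}
 \sigma\biggl[\sqrt{2\ln r}-\frac{\ln\ln r}{2\sqrt{2\ln r}}+O\Bigl(\frac1{\sqrt{\ln r}}\Bigr)\biggr].
\end{equation}
The maximum of $r$ independent Gaussian variables has the same expansion. The Laplace transform method gives only $\sigma\sqrt{2\ln d}$~\cite{Tropp15}.

\subsection{Moments of order $p\geq3$}\label{sec4.2}

The function $|x|^p$ belongs to $\cF$ for $p\geq3$. Hence (G) gives, for Gaussian and Rademacher series,
\begin{equation}\label{khintchine}
 \E\tr|X|^p\leq\gamma_p\,\|S\|^{p/2-1}\tr S,\qquad\gamma_p=\E|g|^p .
\end{equation}
The constant is optimal. For even $p$ this follows from the stronger bound $\gamma_p\tr S^{p/2}$ of Buchholz~\cite{Buchholz}.

We turn to Rosenthal's inequality. Let the $X_k$ be symmetrically distributed, and either identically distributed or of the form $\xi_kA_k$. We assume no bound on them, only that $M=\sum_k\E|X_k|^p$ is finite. Put $\sigma^2=\|S\|>0$. We will show that
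\begin{equation}\label{ros1}
 \E\tr|X|^p\leq\gamma_p\,\sigma^{p-2}\tr S+\tr M,\qquad3\leq p\leq4,
\end{equation}
and
\begin{equation}\label{ros2}
 \E\tr|X|^p\leq d\,\ell^p\,\E|\Pi_\vartheta-\widehat\Pi_\vartheta|^p,\qquad p\geq4 .
\end{equation}
Here $\ell^{p-2}=\|M\|/\sigma^2$ and $\vartheta=\sigma^2/(2\ell^2)$, and the two Poisson variables are independent. For $d=1$ these are the optimal scalar bounds~\cite{Utev,FHJSZ,IS}. Scalar multiples of the identity show that they are optimal in every dimension.

The function $|x|^p$ is a positive mixture of the functions $f_c(\pm x)$. The reduction of subsection~\ref{sec3.3} preserves $S$, $M$ and the symmetry, so we may assume identically distributed summands. Let $u$ be an average of translates of $|x|^p$, and put
\begin{align}
 \chi_x(a)&=\frac{u(x+a)+u(x-a)-2u(x)}{2a^2}\nn\\
 &=\int_0^1(1-\tau)\,\frac{u''(x+\tau a)+u''(x-\tau a)}2\,d\tau .\label{chi}
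\end{align}
Suppose that $\chi_x(a)\leq\alpha_1(x)+\alpha_2(x)|a|^{p-2}$ for all $x$ and $a$. Averaging Eq.~\eqref{mixture} over $A=\pm X_k$ then gives
\begin{multline}\label{rosstep}
 \E\tr u(H+X_k)\leq\tr u(H)\\
 +\frac1n\tr\bigl[S\alpha_1(H)+M\alpha_2(H)\bigr].
\end{multline}

For $3\leq p\leq4$, appendix~\ref{app2} and Eq.~\eqref{chi} allow the choice $\alpha_1=u''/2$ and $\alpha_2=1$. We repeat subsection~\ref{sec3.2} with the heat semigroup, whose generator $u''/2$ is again a convex function of $x$. Each step~\eqref{telescope} acquires the extra term $\tr M/n$, and the sum of the steps is Eq.~\eqref{ros1}.

For $p\geq4$, appendix~\ref{app2} shows that $\chi_x(a)$ is a nonnegative, nondecreasing and concave function of $|a|^{p-2}$. Its tangent at $|a|=\ell$ therefore has coefficients $\alpha_1,\alpha_2\geq0$. Consequently the last term of Eq.~\eqref{rosstep} is at most $v\tr\chi_H(\ell)$, where $v=\sigma^2/n$. The map $u\mapsto\chi_x(\ell)$ generates the symmetric Poisson semigroup $T_v$ with jumps $\pm\ell$ and variance $v$. Since $\chi_x(\ell)$ is convex in $x$, we have $u(x)+v\chi_x(\ell)\leq T_vu(x)$ as in Eq.~\eqref{wk}. Thus $\E\tr u(H+X_k)\leq\tr T_vu(H)$, and $n$ iterations give Eq.~\eqref{ros2}.

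\section{Conclusions}\label{sec5}

We compared the mean spectral distribution of a sum of independent random matrices with a scalar Gaussian or Poisson law. The comparison holds at every matrix size, depends on the size only through the effective rank, and is saturated by diagonal matrices. As a consequence the missing factor is present in the matrix inequalities of Hoeffding and Bennett. For Gaussian and Rademacher series, for identically distributed summands and for series with scalar coefficients, noncommutativity can increase the worst tail by a bounded factor at most. For symmetric summands of the last two kinds it does not change the best Rosenthal bounds for $p\geq3$.

Three questions are not answered here. First, for arbitrary independent summands we obtained the jump size $b+6s$. We do not know whether $b$ suffices, and far in the tail the bound~\eqref{tailP} can then be weaker than Eq.~\eqref{old}. Second, we have no analogue for martingales with a bound on the predictable variation only.

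Third, we do not know whether the right hand side of Eq.~\eqref{khintchine} can be replaced by $\gamma_p\tr S^{p/2}$ for all $p\geq3$. For $2<p<3$ that stronger inequality is false. To see this, take $A_1=\diag(1,2)$ and let $A_2$ be $\varepsilon$ times the first Pauli matrix. For the Gaussian series, the coefficient of $\varepsilon^2$ in $\E\tr|X|^p$ is $p\gamma_p\int_1^2y^{p-2}dy$. In $\gamma_p\tr S^{p/2}$ it is $p\gamma_p(1+2^{p-2})/2$, which is smaller because $y^{p-2}$ is strictly concave.

\appendix

\section{Existence of the matrix path}\label{app1}

We construct the solution of Eq.~\eqref{ode}. To the right of the spectrum of $A$ we have $P_y=0$, and we set $W_y=Z^2$. On each of the finitely many remaining intervals the projection $P_y=P$ is constant. There we solve
\begin{equation}
 W'=P\,(W_+)^{1/2}+(W_+)^{1/2}P
\end{equation}
in the direction of decreasing $y$. The right hand side is a continuous function of the Hermitian matrix $W$ with sublinear growth. By Peano's theorem a solution exists on the whole interval. Uniqueness is not needed.

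Since $W_-(W_+)^{1/2}=(W_+)^{1/2}W_-=0$, we have
\begin{equation}
 (\tr W_-^2)'=-2\tr W_-W'=0 .
\end{equation}
Hence $W_-$ vanishes identically, that is, $W_y\geq0$.

To the left of the spectrum of $A$ we have $P_y=1$ and
\begin{equation}
 (\tr W_y)'=2\tr W_y^{1/2}\geq2(\tr W_y)^{1/2}.
\end{equation}
As $y$ decreases, $(\tr W_y)^{1/2}$ therefore decreases at rate at least one until it reaches zero. It then stays zero, because it is nonnegative and monotone. So $W_y'$ is bounded with compact support, and the path has all the properties used in subsection~\ref{sec2.2}.

\section{A two-point inequality}\label{app2}

For $\nu=p-2\geq1$, $x\geq0$ and $z\geq0$ put
\begin{equation}
 G(z)=\tfrac12\bigl(|x+z^{1/\nu}|^\nu+|x-z^{1/\nu}|^\nu\bigr).
\end{equation}
We need the following facts, which are familiar from the proof of Hanner's inequality~\cite{Hanner}. The function $G$ is nondecreasing. It is concave for $\nu\geq2$, and $G(z)\leq G(0)+z$ for $1\leq\nu\leq2$.

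For $\nu=1$ we have $G(z)=\max(x,z)$ and the claims are clear. For $\nu>1$, in terms of $\omega=xz^{-1/\nu}$,
\begin{equation}
 G'(z)=\tfrac12\bigl[(1+\omega)^{\nu-1}+\sign(1-\omega)|1-\omega|^{\nu-1}\bigr]\geq0 .
\end{equation}
The derivative of this continuous expression with respect to $\omega\neq1$ is
\begin{equation}
 \tfrac12(\nu-1)\bigl[(1+\omega)^{\nu-2}-|1-\omega|^{\nu-2}\bigr].
\end{equation}
For $\nu\geq2$ it is nonnegative, so $G'$ is nonincreasing in $z$. For $\nu\leq2$ it is nonpositive, so $G'$ is at most its value at $\omega=0$, which is one.

In Eq.~\eqref{chi} the function $u''$ is $p(p-1)$ times an average of translates of $|x|^\nu$. Hence $\chi_x(a)$ is a positive mixture of functions $G(\tau^\nu|a|^\nu)$. Together with $p(p-1)\int_0^1(1-\tau)\tau^\nu d\tau=1$ this gives the two statements used in subsection~\ref{sec4.2}.

\end{document}
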